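# Tensor products of unitary representations of complex semisimple quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G_q$ be the Drinfeld double of a $q$-deformed compact simple Lie group of any rank. We decompose the tensor product of a unitary principal series representation with an arbitrary irreducible unitary representation of $G_q$. If the latter is not one-dimensional, the product is a constant multiple of the direct integral of all principal series representations with the appropriate central character. We determine the constant. For the quantum Lorentz group we decompose the tensor product of every pair of irreducible unitary representations.

## 1. Introduction

Fix $0<q<1$ and a complex simple Lie algebra $\mathfrak g$ of rank $r$. Let $P$ be its weight lattice, $P_+$ the dominant weights, $Q$ the root lattice and $W$ the Weyl group. Put $T=\operatorname{Hom}(P,\mathbb T)$. Let $K_q$ be the $q$-deformation of the simply connected compact form, and let
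$$G_q=K_q\bowtie\widehat K_q,\qquad B_q=T\bowtie\widehat K_q$$
be the complex quantum group and its Borel subgroup. For $\mathfrak g=\mathfrak{sl}_2$, $G_q$ is the quantum Lorentz group of Podleś and Woronowicz.

The unitary principal series representations $\pi_{\mu,t}$ are indexed by $(\mu,t)\in P\times T$, modulo $W$. For $\zeta\in P/Q$ set
$$\mathcal P_\zeta=\bigoplus_{\kappa\in P_+\cap\zeta}\ \int^\oplus_{T/W_\kappa}\pi_{\kappa,t}\,dt ,$$
where $W_\kappa$ is the stabilizer of $\kappa$. This representation is multiplicity free.

### Previous results

For $SL(2,\mathbb C)$, Naimark [N] decomposed all tensor products of irreducible unitary representations. Williams [Wi] treated two principal series representations of a complex semisimple Lie group.

For the quantum Lorentz group, Buffenoir and Roche [BR] proved
$$\pi_{\mu',t'}\otimes\pi_{\mu,t}\cong\mathcal P_{\mu'+\mu}$$
and computed the intertwiners. In their conclusion they pose two problems: the complementary series, and higher rank.

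Voigt and Yuncken have since developed the representation theory of $G_q$ in all ranks [VY1] and proved its Plancherel formula [VY2]. To my knowledge, [BR] is still the best result on decomposing unitary tensor products for $G_q$. The related work [GT] concerns a different deformation of the Lorentz group.

### New results

Each irreducible unitary representation of $B_q$ is attached to an element $w\in W$ (see §3). Call it *small* if $\ell(w)+\operatorname{rk}(1-w)=2r$.

**Theorem A.** *Let $\sigma$ be an irreducible unitary representation of $G_q$ of dimension greater than one, and let $\zeta\in P/Q$ be the coset containing its weights. There is $m(\sigma)\in\{1,2,\dots,\infty\}$ such that, for every $(\mu,t)\in P\times T$,*
$$\sigma\otimes\pi_{\mu,t}\cong m(\sigma)\cdot\mathcal P_{\zeta+\mu}.$$
*Moreover:*

1. *If $\sigma|_{B_q}$ is a direct sum of $k<\infty$ small irreducible representations, then $m(\sigma)=k$. Otherwise $m(\sigma)=\infty$.*
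2. *If $\sigma$ is in the principal series, then $m(\sigma)=1$ for $r=1$ and $m(\sigma)=\infty$ for $r\ge2$.*
3. *Multiplicity one occurs in every rank. For $\mathfrak g=\mathfrak{sl}_{r+1}$, the representation on $L^2$ of quantum projective space satisfies $L^2(\mathbb{CP}^r_q)\otimes\pi_{\mu,t}\cong\mathcal P_\mu$.*

The representation $\sigma$ need not be tempered, and no parameters are excluded. Taking outer products in (2) settles the product of two principal series representations for every semisimple $\mathfrak g$.

For $\mathfrak{sl}_2$, Pusz [P] showed that the unitary dual consists of the principal series, two characters $\varepsilon_\pm$, and the complementary series $\sigma_x$ with $x$ real and $q<|x|<1$. Our normalization is given in §8.

**Theorem B.** *For the quantum Lorentz group,*
$$\pi_{\mu',t'}\otimes\pi_{\mu,t}\cong\mathcal P_{\mu'+\mu},\qquad \sigma_x\otimes\pi_{\mu,t}\cong\mathcal P_\mu,$$
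$$\sigma_x\otimes\sigma_y\cong\begin{cases}\mathcal P_0,&|xy|\ge q,\\ \mathcal P_0\oplus\sigma_{xy/q},&|xy|<q.\end{cases}$$
*Also $\varepsilon_\pm\otimes\pi_{\mu,t}\cong\pi_{\mu,\pm t}$ and $\varepsilon_\pm\otimes\sigma_x\cong\sigma_{\pm x}$.*

The first formula is the theorem of [BR]. The next two are new. We determine unitary equivalence classes, and do not give special-function formulas for the intertwiners.

The proof of Theorem A computes the joint spectrum of the characters of $K_q$ in Soibelman's representations. It adapts three known ideas: cyclic shifts in Coxeter groups [GP], prediction theory on ordered groups [HL], and the Mautner phenomenon.

## 2. Preliminaries

Standard facts about $K_q$ and $G_q$ are in [VY1]. All Hilbert spaces are separable.

### The function algebra

Let $A=\mathcal O(K_q)$, with antipode $S$, Haar state $\phi$ and universal C\*-completion $C(K_q)$. A *Hilbert module* means a $*$-representation of $A$. Modules are tensored using the coproduct.

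Normalize $(\ ,\ )$ so that short roots have square length $2$. Let $\alpha_i$, $\varpi_i$, $s_i$ be the simple roots, fundamental weights and simple reflections. Let $\rho$ be the half sum of the positive roots, and put $q_i=q^{(\alpha_i,\alpha_i)/2}$.

Write $(u_{jk})$ for an irreducible unitary corepresentation matrix in a weight basis, with weights $\nu_j$. Then $A=\bigoplus A_{\lambda,\nu}$ with $u_{jk}\in A_{\nu_j,\nu_k}$. Each $z\in T_{\mathbb C}=\operatorname{Hom}(P,\mathbb C^\times)$ is a character of $A$, by $z(u_{jk})=\delta_{jk}z^{\nu_j}$. Define $q^\gamma\in T_{\mathbb C}$ by $(q^\gamma)^\nu=q^{(\gamma,\nu)}$.

Choose the positive system so that the fundamental matrix of the $i$-th subgroup $SU_{q_i}(2)$, with the positive weight first, is
$$\begin{pmatrix}a^*&c\\-q_ic^*&a\end{pmatrix},$$
where $a,c$ are Woronowicz's generators. The formulas
$$ae_n=\sqrt{1-q_i^{2n}}\,e_{n-1},\qquad ce_n=q_i^ne_n\qquad(n\ge0)$$
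define a Hilbert module $\tau_i$ on $\ell^2(\mathbb N)$. An element $f\in A_{\lambda,\nu}$ acts by zero unless $\lambda-\nu\in\mathbb Z\alpha_i$, and then
$$\tau_i(f)e_n\in\mathbb C\,e_{n+\langle\lambda+\nu,\alpha_i^\vee\rangle/2}.\tag{1}$$
With $\varrho=q^{-2\rho}$ and $\varrho_j=\varrho^{\nu_j}$, we have $S^2(u_{jk})=\varrho_j^{-1}\varrho_ku_{jk}$.

### Representations of the double

A Yetter–Drinfeld (YD) module is an $A$-module with a left coaction $h\mapsto h_{(-1)}\otimes h_{(0)}$ such that
$$(fh)_{(-1)}\otimes(fh)_{(0)}=f_{(1)}h_{(-1)}S(f_{(3)})\otimes f_{(2)}h_{(0)} .$$
A unitary representation of $G_q$ is a Hilbert module with a unitary representation of $K_q$ whose $K_q$-finite vectors form a YD module. A unitary representation of $B_q$ is a Hilbert module with an orthogonal $P$-grading in which $A_{\lambda,\nu}$ has degree $\lambda-\nu$.

For a comodule $U$ and a module $X$, consider the braiding
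$$U\otimes X\to X\otimes U,\qquad v\otimes\xi\mapsto v_{(-1)}\xi\otimes v_{(0)}.\tag{2}$$
It is unitary if $U$ is a unitary comodule and $X$ is a Hilbert module. It is $A$-linear if $U$ is YD, and $K_q$-equivariant if $X$ is YD. In particular, the tensor product of unitary representations of $G_q$ is commutative up to equivalence.

The $R$-matrix makes every finite-dimensional unitary comodule $V$ a YD module, in general not a $*$-representation of $A$. We choose between $R$ and $R_{21}^{-1}$ so that $A_{\nu,\nu}$ acts on the weight space $V_\gamma$ through the character $q^\gamma$. Since $R$ is triangular, $V$ has a full flag of $A$-submodules whose successive quotients are the $q^\gamma$, with $\gamma$ running through the weights of $V$.

### Induction

Let $Y$ be a $P$-graded module in which $A_{\lambda,\nu}$ has degree $\lambda-\nu$. Put $I(Y)=\bigoplus_{\lambda,\mu}A_{\lambda,\mu}\otimes Y_\mu$. This is a YD module with coaction $\Delta\otimes\mathrm{id}$ and action
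$$f(\xi\otimes y)=f_{(1)}\xi S(f_{(4)})\otimes\varrho(f_{(3)})f_{(2)}y .$$
If $Y$ has an inner product, give $I(Y)$ the inner product $\phi(\xi^*\xi')\langle y,y'\rangle$. Let $\mathbb C_{\mu,z}$ be the character $z$ placed in degree $\mu$. For $t\in T$, the representation $\pi_{\mu,t}$ is the completion of $I(\mathbb C_{\mu,t})$.

For a YD module $H$, the YD identity shows that
$$H\otimes I(Y)\to I(H\otimes Y),\qquad h\otimes\xi\otimes y\mapsto h_{(-1)}\xi\otimes h_{(0)}\otimes y\tag{3}$$
is an isomorphism of YD modules. It is isometric if $H$ is a unitary comodule.

### The Plancherel theorem

We use the following results of [VY2]. The algebra $C_r^*(G_q)$ is type I. Its irreducible representations are the $\pi_{\mu,t}$, and two of them are equivalent exactly when their parameters are $W$-conjugate. The regular representation $\Lambda$ is quasi-equivalent to $\bigoplus_\zeta\mathcal P_\zeta$.

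By Fell absorption, $\sigma\otimes\Lambda$ is a multiple of $\Lambda$ for every unitary $\sigma$. Hence $\sigma\otimes\pi_{\mu,t}$ is weakly contained in $\Lambda$, and so is a direct integral of principal series representations.

## 3. Word modules

For $w\in W$, call a module *$w$-graded* if it has an orthogonal $P$-grading in which $A_{\lambda,\nu}$ has degree $\lambda-w\nu$. The tensor product of a $w$-graded and a $w'$-graded module is $ww'$-graded, by
$$\deg(\xi\otimes\eta)=\deg\xi+w\deg\eta .$$
If $X$ is $w$-graded and $t\in T$, the unitary $t^{-\deg}$ gives a graded equivalence
$$t\otimes X\cong X\otimes w^{-1}(t).\tag{4}$$

By (1), $\tau_i$ is $s_i$-graded with $\deg e_n=n\alpha_i$. For a word $\mathbf i=(i_1,\dots,i_\ell)$, not necessarily reduced, put
$$w=s_{i_1}\cdots s_{i_\ell},\qquad \beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}.$$
Define the $w$-graded Hilbert module
$$X(\mathbf i,\mu,t)=\tau_{i_1}\otimes\dots\otimes\tau_{i_\ell}\otimes t,\qquad \deg e_n=\mu+\sum_kn_k\beta_k\quad(n\in\mathbb N^\ell).$$

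Soibelman's theorem [S] states the following. Fix one reduced word $\mathbf i$ for each $w$. Then the $X(\mathbf i,0,t)$ are pairwise inequivalent irreducible representations of the type I algebra $C(K_q)$, and they exhaust its dual. Another reduced word for $w$ gives the same representations, up to a translation of $t$.

Let $s\in T$ act on $A_{\lambda,\nu}$ by $s^{\lambda-\nu}$. By (4), the stabilizer of $X(\mathbf i,0,t)$ in the dual of $C(K_q)$ is the fixed group $T^w$, which is the annihilator of $(1-w)P$. It acts covariantly by $s^{\deg}$.

Since $T$ is compact and $C(K_q)$ is type I, every irreducible covariant representation is induced from a stabilizer (Mackey–Takesaki [T]). So the irreducible unitary representations of $B_q$ are the
$$\widetilde X=\operatorname{Ind}_{T^w}^TX,\qquad X=X(\mathbf i,\mu,t),\quad\mathbf i\text{ reduced}.$$
We say that $\widetilde X$ is *attached to $w$*. We use the notation $\widetilde X$ for non-reduced words too. If $w=1$, then $\widetilde X=X$.

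For $z\in\mathbb T$, let $\tau_i^z$ be $\tau_i$ with $c$ replaced by $zc$. It has the form $s\otimes\tau_i\otimes s^{-1}$, so by (4) it is graded equivalent to some $\tau_i\otimes t$. The next lemma is well known without the grading.

**Lemma 1.** *There is an equivalence $\tau_i\otimes\tau_i\cong\int_{\mathbb T}^\oplus\tau_i^z\,dz$ under which the function $z\mapsto z^ke_n$ has degree $k\alpha_i$.*

*Proof.* Write $q$ for $q_i$ and put $\theta_n=\sqrt{1-q^{2n}}$. A vector of degree $k\alpha_i$ has the form $\sum_{n\ge\max(0,-k)}x_n\,e_{n+k}\otimes e_n$.

It is killed by $\Delta a=a\otimes a-qc^*\otimes c$ exactly when
$$\theta_{n+k+1}\theta_{n+1}x_{n+1}=q^{2n+k+1}x_n.$$
This has a one-dimensional space of square-summable solutions.

It is killed by $\Delta c=a^*\otimes c+c\otimes a$ only if
$$q^{k+1}\theta_{n+1}x_{n+1}=-\theta_{n+k+1}x_n$$
and, when $k<0$, also $x_{-k}=0$. There is no nonzero square-summable solution, so $c$ is injective.

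A representation with $c$ injective is the sum of the eigenspaces $a^{*n}\ker a$ of $c^*c$. Here $a$ preserves degrees, and $c$ is a unitary of degree $\alpha_i$ on $\ker a\cong\ell^2(\mathbb Z)$. Fourier transform on $\ell^2(\mathbb Z)$ gives the claim. ∎

For a set $J$ of simple roots, let $K_J\supset T$ be the Levi subgroup of $K_q$, and let $\rho_J$ be the half sum of its positive roots. The character $q^{2\rho_J}\varrho$ is central in $K_J$. Hence $\mathcal O(K_q/K_J)$ is a YD submodule of $I(\mathbb C_{0,q^{2\rho_J}})$. Denote its completion by $L^2(K_q/K_J)$. For $J=\emptyset$ this is $\pi_{0,1}$.

**Lemma 2.** *Let $\mathbf j$ be a reduced word for the shortest element $w$ of $w_0W_J$, and let $\mathbf j^{\rm op}$ be its reverse. Then $L^2(K_q/K_J)$ is a unitary representation of $G_q$, and its restriction to $B_q$ is $X(\mathbf j\mathbf j^{\rm op},0,t_0)$ for some $t_0$. Moreover $\pi_{0,1}$ is faithful on $C(K_q)$.*

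*Proof.* Let $\tau=X(\mathbf j,0,1)$ and $D=q^{(2\rho,\deg)}$. We use two published facts.

* By [RY, §5], $\phi$ is a constant times the average over $t\in T$ of the trace weighted by $q^{(2\rho,\deg)}$ in the Soibelman representation of $(w_0,t)$.
* By [SD, §5], these representations restrict on $\mathcal O(K_q/K_J)$ to $\tau\otimes1$, and $\tau$ is irreducible on this subalgebra.

It follows that $\xi\mapsto\tau(\xi)D^{1/2}$ is, up to a constant, a unitary from $L^2(K_q/K_J)$ onto the Hilbert–Schmidt operators.

For $f\in A_{\lambda,\nu}$, the operator $\tau(Sf)$ has degree $w\lambda-\nu$. Also $w^{-1}\rho=2\rho_J-\rho$. Therefore
$$q^{(2\rho_J-2\rho,\lambda)}D^{-1/2}\tau(Sf)D^{1/2}=\tau(\mathsf Rf),\qquad \mathsf Rf=q^{(\rho,\nu-\lambda)}Sf .$$
So $f$ acts on a Hilbert–Schmidt operator $M$ by $\tau(f_{(1)})M\tau(\mathsf Rf_{(2)})$.

The unitary antipode $\mathsf R$ reverses the coproduct, and on $SU_{q_i}(2)$ it satisfies $\mathsf Ra=a^*$ and $\mathsf Rc=-c$. Hence the transpose of $\tau\circ\mathsf R$ is the tensor product of the $\tau_i^z$, with $z=-1$, along $\mathbf j^{\rm op}$. Now apply (4). The gradings agree, because the roots $\beta_k$ of the second half of $\mathbf j\mathbf j^{\rm op}$ are the negatives of those of the first half, in reverse order.

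Finally take $J=\emptyset$. Passing to the Calkin algebra shows that $\tau_i$ weakly contains every character in $\alpha_i^\vee(\mathbb T)$. So the first half of the word weakly contains the module of any subword, and the second half weakly contains any $t\in T$. Thus $\pi_{0,1}$ weakly contains every irreducible Hilbert module. ∎

## 4. Commuting operators that detect the decomposition

Let $Z=\mathbb C[P]^W$, with its basis of Weyl characters $\mathrm{ch}_\lambda$. For $p\in Z$ define $\chi_p,\tilde\chi_p\in A$ linearly, by
$$\chi_{\mathrm{ch}_\lambda}=\sum_ju_{jj},\qquad\tilde\chi_{\mathrm{ch}_\lambda}=\sum_j\varrho_j^{-1}u_{jj},$$
where $u$ has highest weight $\lambda$. Both maps are algebra homomorphisms, and $\chi_p$ is cocommutative.

The formula for $S^2$ gives $\sum_j\varrho_j^{-1}u_{jk}S(u_{lj})=\varrho_k^{-1}\delta_{kl}$. Hence $f=\tilde\chi_p$ satisfies
$$f_{(1)}S(f_{(3)})\otimes f_{(2)}=1\otimes f.$$
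So $\tilde\chi_p$ preserves the $K_q$-invariant vectors of any YD module. The invariant vectors of $I(Y)$ are $1\otimes Y_0$, and on them $\tilde\chi_p(1\otimes y)=1\otimes\chi_py$.

Fix $\kappa\in P_+$. Let $V$ be the irreducible unitary comodule of **lowest weight $-\kappa$**, regarded as a YD module. For a unitary representation $H$ of $G_q$ put
$$M_V(H)=(V\otimes H)^{K_q},$$
and let $p\in Z$ act on it by $\tilde\chi_p$. This construction commutes with direct integrals. By (3) there is a unitary equivalence
$$M_V(\sigma\otimes\pi_{\mu,t})\cong(V\otimes\sigma\otimes\mathbb C_{\mu,t})_0,\tag{5}$$
where $p$ acts on the right by $\chi_p$. In particular,
$$M_V(\pi_{\mu,t})=V_{-\mu},\quad\text{and $p$ acts by the scalar }p(q^{-\mu}t).\tag{6}$$
The same algebraic computation applies to $I(\mathbb C_{\mu,z})$ for $z\in T_{\mathbb C}$.

For $\mu\in P_+$, let $\Sigma_\mu\cong T/W_\mu$ be the image of $q^{-\mu}T$ in $T_{\mathbb C}/W$. These compact sets are disjoint. We call the image of Haar measure on $\Sigma_\mu$ Lebesgue measure.

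Suppose $H$ is a direct integral of principal series representations. By (6), $Z$ acts on $M_V(H)$ by commuting normal operators with joint spectrum in $\bigcup_{\mu\le\kappa}\Sigma_\mu$. Since $\dim V_{-\kappa}=1$, we obtain:

> $(*)$ The spectral measure class and multiplicity function of $M_V(H)$ on $\Sigma_\kappa$ are exactly those of the family $(\pi_{\kappa,t})_t$ in $H$.

**Lemma 3.** *For every Hilbert module $X$, the $\chi_p$ act on $V\otimes X$ as commuting normal operators with joint spectrum in $\bigcup_{\mu\le\kappa}\Sigma_\mu$.*

*Proof.* These operators come from fixed elements of $\operatorname{End}(V)\otimes C(K_q)$, so it suffices to consider one faithful $X$. Take $X=\pi_{0,1}$. By (5), $V\otimes X\cong\bigoplus_\mu M_V(\pi_{0,1}\otimes\pi_{\mu,1})$, and the preceding paragraph applies. ∎

For a $w$-graded Hilbert module $X$, define the reducing subspace
$$\mathcal E_V(X)=\bigoplus_{\gamma\in(1-w)P}(V\otimes X)_\gamma=(V\otimes X)^{T^w}.$$
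Evaluation at $1\in T$ gives a $Z$-linear unitary
$$(V\otimes\widetilde X\otimes\mathbb C_{\mu,t})_0\cong\mathcal E_V(X\otimes\mathbb C_{\mu,t}).\tag{7}$$

## 5. The spectrum of a word module

Call a word *full* if every index $1,\dots,r$ occurs in it. For a full word define
$$\iota:P\to\mathbb Z^\ell,\qquad\iota\lambda=(\langle\lambda,\alpha_{i_k}^\vee\rangle)_k .$$
This map is injective with free cokernel.

The $\beta_k$ generate $Q$, as one sees from the first occurrence of each index. A telescoping sum gives $\sum_k(\iota\lambda)_k\beta_k=(1-w)\lambda$. So there is a surjection
$$\mathbb Z^{\ell-r}\cong\mathbb Z^\ell/\iota P\longrightarrow Q/(1-w)P .$$
Therefore
$$d(\mathbf i):=\ell+\operatorname{rk}(1-w)-2r\ge0 ,$$
and $Q/(1-w)P$ is torsion free when $d(\mathbf i)=0$. Put $m(\mathbf i)=1$ if $d(\mathbf i)=0$, and $m(\mathbf i)=\infty$ otherwise.

The space $\mathcal E_V(X(\mathbf i,\mu,t))$ is zero unless $\kappa\equiv\mu\pmod Q$.

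**Proposition 4.** *Let $\mathbf i$ be full, let $\kappa\equiv\mu\pmod Q$, and put $\mathcal E=\mathcal E_V(X(\mathbf i,\mu,t))$.*

*(a) Up to $Z$-linear unitary equivalence, $\mathcal E$ does not depend on $t$.*

*(b) The absolutely continuous part of $\mathcal E$ on $\Sigma_\kappa$ has multiplicity $m(\mathbf i)$ Lebesgue almost everywhere.*

Write $X=X(\mathbf i,\mu,t)$. In Steps 1–3 we assume that $w$ is *elliptic*, meaning $\operatorname{rk}(1-w)=r$. Steps 4 and 5 remove this assumption.

### Step 1. Independence of $t$

Replacing $t$ by $tt'$ multiplies the action of $A_{\nu,\nu}$ on $V\otimes X$ by $t'^\nu$. Conjugating by $s^{\deg}$, for $s\in T$, multiplies it by $s^{(1-w)\nu}$. Since $1-w$ is injective on $P$, we can choose $s$ so that these factors agree for all $\nu$. This proves (a).

### Step 2. The lower bound

For regular dominant $\lambda$ put
$$p_\lambda=q^{(\lambda,\kappa)}\sum_{x\in W}e^{x\lambda}\in Z .$$
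For dominant $\gamma\le\kappa$,
$$p_\lambda(q^{-\gamma}s)=\sum_xq^{(\lambda,\kappa-x^{-1}\gamma)}s^{x\lambda},$$
and $\kappa-x^{-1}\gamma$ is a nonnegative combination of simple roots. So for fixed $\lambda\in P$, as $N\to\infty$, uniformly in $s\in T$,
$$p_{\lambda+N\rho}(q^{-\gamma}s)=\delta_{\gamma,\kappa}\sum_{x\in W_\kappa}s^{x(\lambda+N\rho)}+o(1).\tag{8}$$

Order $\mathbb Z^\ell$ first by the linear function
$$h(n)=\Big(\rho,\ (1-w)^{-1}\sum_kn_k\beta_k\Big),$$
and break ties lexicographically. This is a translation-invariant total order. Let $v\in V_{-\kappa}$ be a unit vector.

**Claim.** There is $\delta>0$, independent of $\lambda$ and $n$, such that the component of $p_\lambda(v\otimes e_n)$ in $v\otimes X$ is
$$v\otimes\big(b\,e_{n+\iota\lambda}+\text{terms of smaller index}\big),\qquad|b|\ge\delta.\tag{9}$$

The compression of $u_{jj}$ to $v\otimes X$ is $q^{-(\nu_j,\kappa)}$ times its action on $X$. This action raises $h$ by $(\rho,\nu_j)$. So only the diagonal entry of weight $\lambda$ raises $h$ by the maximal amount $h(\iota\lambda)=(\rho,\lambda)$. Its factor $q^{-(\lambda,\kappa)}$ cancels the normalization of $p_\lambda$.

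Expand this entry by the iterated coproduct, as a sum over paths of weights that begin and end at $\lambda$. Suppose a path first leaves $\lambda$ at step $k$. It moves to $\lambda-j\alpha_{i_k}$ with $j>0$. By (1), its shift agrees with $\iota\lambda$ before position $k$ and is smaller by $j$ at position $k$. So it contributes a smaller index.

The constant path acts on the $k$-th factor by $(a^*)^{(\iota\lambda)_k}$. Its coefficient has modulus at least $\delta=\prod_{j\ge1}(1-q^{2j})^{\ell/2}$. This proves the claim.

Now consider the $n\in\mathbb Z^\ell$ with
$$\mu-\kappa+\sum_k n_k\beta_k\in(1-w)P.$$
They form a coset of a finite-index subgroup containing $\iota P$. This coset is a single $\iota P$-orbit if $\ell=r$, and contains infinitely many orbits if $\ell>r$.

Choose $n^1,\dots,n^k\in\mathbb N^\ell$ in distinct orbits, and put $\psi_j=v\otimes e_{n^j}\in\mathcal E$. Restrict the $k\times k$ matrix spectral measure of these vectors to $\Sigma_\kappa$, and let $\boldsymbol\nu$ be its $W_\kappa$-invariant lift to $T$. For $n=n^j+\iota\lambda$, let $\xi_n\in L^2(\boldsymbol\nu)$ be $s^\lambda$ times the $j$-th coordinate vector.

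Take a finite sum $g=\xi_n+\sum_{n'<n}c_{n'}\xi_{n'}$. For large $N$, form $y_N\in\mathcal E$ by replacing each $\xi_{n^j+\iota\lambda}$ in $g$ with $p_{\lambda+N\rho}\psi_j$. By (9), the coefficient of $v\otimes e_{n+N\iota\rho}$ in $y_N$ has modulus at least $\delta$. By Lemma 3, formula (8) and the invariance of $\boldsymbol\nu$,
$$\|y_N\|\le|W_\kappa|\,\|g\|+o(1).$$
Hence $\|g\|\ge\delta/|W_\kappa|$.

Let $\eta_n$ be the component of $\xi_n$ orthogonal to all $\xi_{n'}$ with $n'<n$. We have just shown that $\eta_n\neq0$. The $\eta_n$ are pairwise orthogonal, and $s^\lambda\eta_n=\eta_{n+\iota\lambda}$. So $L^2(\boldsymbol\nu)$ contains $k$ orthogonal copies of the $C(T)$-module $L^2(T)$.

It follows that the absolutely continuous part of $\boldsymbol\nu$ has a density of rank $k$ almost everywhere. This proves (b) for $\ell>r$, and gives multiplicity at least one for $\ell=r$.

### Step 3. The upper bound for $\ell=r$

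Now $\iota$ is bijective, $(1-w)P=Q$ and $\mathcal E=V\otimes X$. Write $e_\lambda$ for $e_{\iota\lambda}$, where $\lambda\in P_+$. These vectors have distinct degrees. So $A_{\nu,\nu}$ maps $e_\lambda$ into $\mathbb Ce_{\lambda+\nu}$, and to zero if $\lambda+\nu\notin P_+$.

On each module $q^\gamma\otimes X$, the vector $\mathrm{ch}_\lambda\,e_0$ is a nonzero multiple of $e_\lambda$ plus terms $e_\nu$ with $\nu<\lambda$ in dominance order. Thus $Ze_0$ is dense.

Let $\gamma=-\kappa+\beta$ be a weight of $V$ with $\beta\ne0$. We claim that
$$\|p_{N\rho}e_0\|_{q^\gamma\otimes X}\le|W|\,q^{N/2}.\tag{10}$$
On $X$ itself, $p_{N\rho}$ has norm at most $|W|q^{(N\rho,\kappa)}$, by Lemma 3 for the trivial comodule. Passing to $q^\gamma\otimes X$ multiplies the coefficient of $e_\nu$ in $p_{N\rho}e_0$ by $q^{(\gamma,\nu)}$. So it suffices to show
$$(N\rho-\nu,\kappa)+(\beta,\nu)\ge N/2$$
for every dominant $\nu=N\rho-\sum_jb_j\alpha_j$ with all $b_j\ge0$.

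Since $V$ is generated by its lowest weight vector, $\beta$ involves some $\alpha_i$ with $(\kappa,\alpha_i)>0$. The first term is then at least $b_i$, and the second is at least $\max(0,N-2b_i)$. This proves (10).

Let $\mathcal E^{\rm top}$ be the spectral subspace of $\Sigma_\kappa$. Take a flag of submodules $V^j\subset V$ with quotients $V^j/V^{j-1}=q^{\gamma_j}$. Let $\mathcal R_j$ be the reducing subspace generated by the projection of $V^j\otimes X$ to $\mathcal E^{\rm top}$. Orthogonal projection induces a bounded $Z$-linear map
$$\Psi_j:q^{\gamma_j}\otimes X\to\mathcal R_j\ominus\mathcal R_{j-1},$$
and $\Psi_je_0$ generates the target as a reducing subspace.

If $\gamma_j\ne-\kappa$, then (10) gives $\sum_N\|p_{N\rho}\Psi_je_0\|^2<\infty$. On the other hand, every $s\in T$ has powers $s^N\to1$ along a subsequence. By (8), $\sum_N|p_{N\rho}|^2=\infty$ at every point of $\Sigma_\kappa$. The spectral theorem forces $\Psi_je_0=0$.

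The weight $-\kappa$ occurs only once. So $\mathcal E^{\rm top}$ is generated by one vector and has multiplicity at most one. This completes the elliptic case.

### Step 4. Braid moves and rotations

A $w$-grading of an irreducible module is unique up to a shift, by Schur's lemma. So Soibelman's theorem and (4) show that a braid move gives a graded equivalence
$$X(\mathbf i,\mu,t)\cong X(\mathbf i',\mu',t'),$$
where $\mu'\equiv\mu \pmod Q$ does not depend on $t$.

Next let $X_1,X_2$ be Hilbert modules, graded by $w_1,w_2$ respectively. We claim that
$$\mathcal E_V(X_1\otimes X_2)\cong\mathcal E_V(X_2\otimes X_1).\tag{11}$$
The braiding (2) is a graded $A$-linear unitary $V\otimes X_1\otimes X_2\to X_1\otimes(V\otimes X_2)$. Follow it by the flip onto $(V\otimes X_2)\otimes X_1$. The flip intertwines the $\chi_p$ because they are cocommutative. It matches the two degree conditions, because
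$$\gamma_1+w_1\gamma_2=(1-w_1w_2)\lambda\ \Longrightarrow\ \gamma_2+w_2\gamma_1=(1-w_2w_1)(\gamma_2+w_2\lambda),$$
and symmetrically. This proves (11).

Braid moves and cyclic rotations preserve $d(\mathbf i)$ and fullness. By (4) and (11), they therefore preserve the truth of the proposition.

We use two theorems of Geck and Pfeiffer [GP, §§3.1–3.2].

* An element of minimal length in its conjugacy class whose reduced words are full is elliptic.
* Every element can be brought to minimal length in its class by conjugations by simple reflections, none of which increases the length.

If $s_iws_i\ne w$ and $\ell(s_iws_i)\le\ell(w)$, then some reduced word for $w$ begins or ends with $i$. Rotating that word gives a word for $s_iws_i$.

Hence any full word with non-elliptic product can be made non-reduced by braid moves and rotations. By Tits' solution of the word problem, further braid moves produce two equal adjacent letters. A rotation puts them at the front.

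### Step 5. Removing a repeated letter

We use induction on $\ell$. It remains to deduce the proposition for $\mathbf i=(i,i,\mathbf j)$ from the proposition for the full word $\mathbf i'=(i,\mathbf j)$. Their products are $w$ and $w'=s_iw$. Put $Y=X(\mathbf j,\mu,t)$ and
$$\Gamma=(1-w)P+\mathbb Z\alpha_i=(1-w')P+\mathbb Z\alpha_i\subset Q.$$

By Lemma 1,
$$V\otimes X=\int_{\mathbb T}^\oplus V\otimes\tau_i^z\otimes Y\,dz.$$
An element $s\in T^w$ rotates $z$ by $s^{\alpha_i}$, and acts on $V$ and $Y$ through their gradings.

An invariant function is determined by its restriction to a fundamental domain $\mathcal D$ for $\alpha_i(T^w)\subset\mathbb T$. We take $\mathcal D$ to be one point if $\alpha_i(T^w)=\mathbb T$. The only condition on the restriction is that its values be fixed by $T^w\cap\ker\alpha_i$, that is, have degrees in $\Gamma$. Modulo $\mathbb Z\alpha_i$, these degrees agree with the degrees of the $w'$-graded module $V\otimes\tau_i^z\otimes Y$. Therefore, for suitable $t_z\in T$,
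$$\mathcal E\cong\int_{\mathcal D}^\oplus\ \bigoplus_{\beta\in\Gamma/(1-w')P}\mathcal E_V\big(X(\mathbf i',s_i\mu-\beta,t_zt)\big)\,dz .$$
By induction, the class of the integrand does not depend on $z$ or $t$. This proves (a), and shows that the multiplicity in (b) is
$$m(\mathbf i')\cdot[\Gamma:(1-w')P]\cdot\dim L^2(\mathcal D).$$

The ranks of $1-w$ and $1-w'$ have opposite parity, and each equals $\operatorname{rk}\Gamma$ or $\operatorname{rk}\Gamma-1$. There are two cases.

* Suppose $\operatorname{rk}(1-w')=\operatorname{rk}\Gamma-1$. Then the index is infinite, and $d(\mathbf i)=d(\mathbf i')+2>0$.
* Suppose $\operatorname{rk}(1-w')=\operatorname{rk}\Gamma$. Then $d(\mathbf i)=d(\mathbf i')$, the domain $\mathcal D$ is a point, and the index is finite. If $d(\mathbf i')=0$, the index is $1$, because $Q/(1-w')P$ is torsion free.

In both cases the multiplicity is $m(\mathbf i)$. Proposition 4 is proved. ∎

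## 6. Only full words occur

**Lemma 5.** *Let $H$ be an irreducible unitary representation of $G_q$ with $\dim H>1$. In a direct integral decomposition of $H|_{B_q}$ into irreducibles, almost every constituent has a full word.*

*Proof.* Fix $i$ and let $J$ consist of the other simple roots. Let $\mathcal I$ be the kernel of $A\to\mathcal O(K_J)$, and let $H^{(i)}$ be the subspace killed by $\mathcal I$. Constituents whose words omit $i$ are killed by $\mathcal I$, so we must show that $H^{(i)}=0$.

The space $H^{(i)}$ is $A$-invariant. Since $\mathcal I$ is a Hopf $*$-ideal, the YD identity shows that its orthogonal complement $\overline{\mathcal IH}$ is $K_J$-invariant. So $H^{(i)}$ is $K_J$-invariant too.

*A Mautner-type estimate.* Let $\xi\in H^{(i)}$ be a unit vector of weight $\nu$. Let $v_n$ be a unit highest weight vector of weight $n\varpi_i$. It spans a one-dimensional $K_J$-comodule, given by a group-like unitary $g_n\in\mathcal O(K_J)$. Put $\xi_n=g_n^{-1}\xi$. This is a unit vector of weight $\nu$ in $H^{(i)}$, and the $K_q$-equivariant unitary (2) maps $v_n\otimes\xi_n$ to $\xi\otimes v_n$.

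The same construction works with the tensor factors exchanged, and with lowest weight $-n\varpi_i$. So, whatever conventions relate comodules to modules, we may compute with the following generators of $U_{q_i}(\mathfrak{su}_2)$:
$$E^*=F,\qquad\Delta E=E\otimes k+k^{-1}\otimes E,\qquad k=q_i^{\langle\mathrm{weight},\alpha_i^\vee\rangle/2}.$$
In any unitary representation, the nonzero singular values of $E$ and $F$ are at least $1$.

For a $K_q$-finite vector $\eta$,
$$E(\eta\otimes v_n)=q_i^{n/2}E\eta\otimes v_n\to0.$$
By density, the distance from $\xi\otimes v_n$ to $\ker E$ tends to zero. The same therefore holds for $v_n\otimes\xi_n$.

Write the component of $\xi_n$ orthogonal to $\ker E$ as $F\eta_n$, where $\eta_n$ has weight $\nu+\alpha_i$ and $\|\eta_n\|\le1$. The vectors
$$q_i^{n/2}F(v_n\otimes\eta_n)=v_n\otimes F\eta_n+q_i^{n/2}Fv_n\otimes k\eta_n$$
are orthogonal to $\ker E$. They are bounded, because $\|Fv_n\|^2=[n]_{q_i}$. Their inner product with $v_n\otimes\xi_n$ is $\|F\eta_n\|^2$. Hence
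$$\operatorname{dist}(\xi_n,\ker E)\to0.\tag{12}$$
In particular $\langle\nu,\alpha_i^\vee\rangle\ge0$. The symmetric argument with lowest weight vectors gives $\langle\nu,\alpha_i^\vee\rangle\le0$.

So the weights of $H^{(i)}$ form a $W_J$-invariant set orthogonal to $\alpha_i$. They span a proper $W$-invariant subspace, which is zero because $\mathfrak g$ is simple. Hence $T$, and therefore $K_J$, acts trivially on $H^{(i)}$.

The group $T$ can act trivially on an irreducible $\widetilde X$ only if $w=1$. Thus, for every $i$, the space $H^{(i)}$ equals the subspace $H^\circ$ on which $A$ acts through $\mathcal O(T)$.

Suppose $H^\circ\ne0$. We show that it contains a nonzero $K_q$-invariant vector $\xi_0$.

* If $r\ge2$, the maximal Levi subgroups together contain every $SU_{q_j}(2)$. So all of $H^\circ$ is $K_q$-fixed.
* If $r=1$, the weight-zero vectors in $\ker E$ are the $K_q$-invariants, which have dimension at most one [P]. By (12), a subsequence of the $\xi_n$ converges to such a $\xi_0$.

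Now $\overline{A\xi_0}\subset H^\circ$ is a subrepresentation, so $H=H^\circ$. Then $K_q$ acts trivially and $A$ acts by commuting operators. Irreducibility gives $\dim H=1$, a contradiction. ∎

## 7. Proof of Theorem A

By Lemma 5,
$$\sigma|_{B_q}=\int^\oplus\widetilde X_\omega\,d\omega,\qquad X_\omega=X(\mathbf i_\omega,\mu_\omega,t_\omega),$$
with full words $\mathbf i_\omega$ and with $\mu_\omega\in\zeta$. Fix $\kappa\in P_+$. By (5) and (7),
$$M_V(\sigma\otimes\pi_{\mu,t})\cong\int^\oplus\mathcal E_V(X_\omega\otimes\mathbb C_{\mu,t})\,d\omega.\tag{13}$$
This is zero unless $\kappa\in\zeta+\mu$, which we now assume. By $(*)$, it suffices to determine its spectral type on $\Sigma_\kappa$.

*There is no singular spectrum.* Let $\mathcal B\subset\Sigma_\kappa$ be a Borel set of Lebesgue measure zero. The representation $\sigma\otimes\int_T^\oplus\pi_{\mu,t}\,dt$ is contained in a multiple of $\Lambda$. So the spectral projection of $\mathcal B$ in (13) vanishes for almost every $t$.

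For one such $t$, it vanishes in almost every fibre $\omega$. By Proposition 4(a), it vanishes in those fibres for every $t$. Hence (13) is absolutely continuous on $\Sigma_\kappa$ for every $t$.

*The multiplicity.* If the decomposition is a finite sum, Proposition 4(b) gives the constant multiplicity $\sum_\omega m(\mathbf i_\omega)$.

Otherwise the parameter space splits into arbitrarily many sets of positive measure. By Proposition 4(b), the spectral measure of each piece dominates Lebesgue measure. So the multiplicity is infinite almost everywhere.

In both cases the multiplicity does not depend on $\kappa$, $\mu$ or $t$. This proves the main formula and (1).

The same argument applies to $L^2(K_q/K_J)$ when the word $\mathbf j$ of Lemma 2 is full. There is then a single module $X_\omega$, its word has product $1$, and
$$d(\mathbf j\mathbf j^{\rm op})=2|\mathbf j|-2r.$$
For projective space, $\mathbf j$ contains each index exactly once, which gives (3).

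For $J=\emptyset$, $|\mathbf j|$ is the number of positive roots. So $m(\pi_{0,1})$ is $1$ for $r=1$ and $\infty$ for $r\ge2$. Finally, $\pi_{\mu,t}\otimes\pi_{0,1}\cong\pi_{0,1}\otimes\pi_{\mu,t}$ gives $m(\pi_{\mu,t})=m(\pi_{0,1})$. This proves (2). ∎

## 8. Proof of Theorem B

Let $\mathfrak g=\mathfrak{sl}_2$, with simple root $\alpha=2\varpi$. Identify $T_{\mathbb C}$ with $\mathbb C^\times$ by $z\mapsto z^\varpi$, and write
$$\mathrm{ch}_n(z)=\frac{z^{n+1}-z^{-n-1}}{z-z^{-1}}.$$

In the classification of [P] (see also [VY1]), $\sigma_x$ is the unitarization of $I(\mathbb C_{0,x})$. It contains each of the spins $0,1,2,\dots$ once. For $J\ge0$, the representation $\pi_{J\alpha,t}$ contains each of the spins $J,J+1,\dots$ once.

The characters $\varepsilon_\pm$ are $\pm1\in T$ with trivial $K_q$-action, so their tensor products follow from (3). The product of two principal series representations is covered by Theorem A.

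### Lowering operators

Let $U_j$ be the spin $j$ comodule. Write the spin $j$ part of a unitary representation $H$ as $H[j]=U_j\otimes H_j$. Apply (2) with $U=U_{1/2}$. It shows that the entries $u_{kl}$ of the fundamental matrix change the spin by at most one.

The space $\operatorname{Hom}_{K_q}(U_{1/2}\otimes U_j,U_{j-1}\otimes U_{1/2})$ is one-dimensional. So the component $H[j]\to H[j-1]$ of $u_{kl}$ has the form
$$L^j_{kl}\otimes d_j^H,\qquad d_j^H:H_j\to H_{j-1},$$
where the maps $L^j_{kl}$ do not depend on $H$ and are not all zero.

If $H$ is irreducible and contains both spins, then $d_j^H$ is a nonzero scalar. Otherwise the spins $\ge j$ would form a proper subrepresentation.

### Complementary series with principal series

Let $\sigma'$ be $\pi_{0,1}$ or $\sigma_y$. Then
$$(\sigma_x\otimes\sigma')^{K_q}=\bigoplus_{j\ge0}(\sigma_x[j]\otimes\sigma'[j])^{K_q}\cong\ell^2(\mathbb N).$$
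On this space $\mathrm{ch}_1$ is tridiagonal. It is self-adjoint, because it acts by a real scalar on the invariants of each irreducible unitary representation. If an off-diagonal entry vanishes, the first basis vector lies in a finite-dimensional invariant subspace. Otherwise that vector is cyclic.

For $\sigma'=\pi_{0,1}$ there are no eigenvalues, by Theorem A. So the vector is cyclic and $m(\sigma_x)=1$. Theorem A now gives $\sigma_x\otimes\pi_{\mu,t}\cong\mathcal P_\mu$ for all $(\mu,t)$.

### Two complementary series: moments

Let $H=\sigma_x\otimes\sigma_y$ and $z_0=xy/q$, so that $q<|z_0|<q^{-1}$. Decomposing $H$ into irreducibles gives $H=\bigoplus_{J\in\mathbb N}H^J$, where $H^J$ consists of the constituents of minimal spin $J$.

Let $\xi_0\in\sigma_y$ be a unit invariant vector, and let $u$ be the spin $n/2$ matrix. By equivariance of (2), the matrix $\langle\xi_0,u_{kl}\xi_0\rangle$ is scalar. Evaluating on $\tilde\chi_{\mathrm{ch}_n}$ and using (6) shows that the scalar is $\mathrm{ch}_n(y)/\mathrm{ch}_n(q)$.

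Let $V=U_J$. Let $\Omega_J\in M_V(H)$ be a unit vector of the line $M_V(\sigma_x)$, tensored with $\xi_0$. By (6) again,
$$\langle\Omega_J,\mathrm{ch}_n\Omega_J\rangle=g_n:=\frac{\mathrm{ch}_n(x)\,\mathrm{ch}_n(y)}{\mathrm{ch}_n(q)}.$$
Put $\theta=\dfrac{q^{-1}-q}{(x^{-1}-x)(y^{-1}-y)}$. Then
$$g_n=\theta z_0^{-n-1}\frac{(1-x^{2n+2})(1-y^{2n+2})}{1-q^{2n+2}}=\theta z_0^{-n-1}+O(\epsilon^n)\tag{14}$$
for some $\epsilon<1$, because $x^2$, $y^2$ and $q^2$ are all smaller than $|z_0|$.

### The part $H^0$

Let $\nu$ be the spectral measure of $\mathrm{ch}_1$ at $\Omega_0$. As polynomials in $s=z+z^{-1}$, the $\mathrm{ch}_n$ are orthonormal for the semicircle law on $[-2,2]$. An exponentially decaying sequence is the sequence of $\mathrm{ch}_n$-moments of a real-analytic density with respect to that law. Compactly supported measures are determined by their moments. So (14) gives three cases.

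* If $|z_0|>1$, then $\nu$ has a real-analytic density.
* If $z_0=\pm1$, the sequence $z_0^n$ comes from the integrable density $1/(2-z_0s)$. So $\nu$ has a density that is real-analytic on $(-2,2)$.
* If $|z_0|<1$, then $\nu$ is a real-analytic density plus an atom at $z_0+z_0^{-1}$ of mass
$$\theta(z_0^{-1}-z_0)=\frac{(1-q^2)(1-z_0^2)}{(1-x^2)(1-y^2)}.$$
This mass lies in $(0,1)$, because the denominator exceeds the numerator by $(x^2-q^2)(y^2-q^2)/q^2$.

In each case the density is not identically zero, so it is positive almost everywhere. In particular $\nu$ has infinite support, and $\Omega_0$ is cyclic by the tridiagonal argument above.

The eigenvalue of $\mathrm{ch}_1$ distinguishes the irreducible representations containing spin $0$. Therefore $H^0$ is $\int^\oplus_{T/W}\pi_{0,t}\,dt$, plus one copy of $\sigma_{z_0}$ exactly when $|z_0|<1$.

### The parts $H^J$ for $J\ge1$

Let $\nu_J$ be the spectral measure of $\Omega_J$ on $\Sigma_{J\alpha}=\{q^{-J}t:t\in\mathbb T\}$. The projection of $\sigma_x[J]\otimes\xi_0$ to $H^J$ generates a subrepresentation
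$$H'\cong\int^\oplus\pi_{J\alpha,t}\,d\nu_J(t).$$
Three claims finish the proof.

**(i) The measure $\nu_J$ is zero or equivalent to Lebesgue measure.**

The rest of the spectral measure of $\Omega_J$ lies on the $\Sigma_{J'\alpha}$ with $J'<J$, and possibly at $z_0$. Its $\mathrm{ch}_n$-moments, and also the $g_n$, are $O(R^n)$ for some $1<R<q^{-J}$.

Since $\mathrm{ch}_n-\mathrm{ch}_{n-2}=z^n+z^{-n}$, we get
$$\int t^n\,d\nu_J(t)=O\big((q^JR)^n\big)\qquad(n\to+\infty).$$
The measure is real, so its Fourier coefficients decay exponentially in both directions. It therefore has a real-analytic density.

**(ii) $H'=H^J$.**

Let $\mathcal N=H^J\ominus H'$, with orthogonal projection $\Pi$. Define the $K_q$-map $\Phi:\sigma_x\to\mathcal N$ by $\Phi\xi=\Pi(\xi\otimes\xi_0)$. It is given by vectors $\varphi_j\in\mathcal N_j$, and $\varphi_j=0$ for $j\le J$. For $f\in A$,
$$\Pi(\xi\otimes f\xi_0)=f_{(2)}\Phi\big(S^{-1}(f_{(1)})\xi\big).\tag{15}$$
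Take $f=\tilde\chi_{\mathrm{ch}_1}$ and use $S^{-1}(u_{kl})=\varrho_k\varrho_l^{-1}u_{lk}^*$. This gives
$$(y+y^{-1})\Phi=\sum_{k,l}\varrho_l^{-1}u_{lk}\,\Phi\,u_{lk}^* .$$

Suppose that $j\ge J$ and that $\Phi$ vanishes on spins $\le j$. The component of this identity from spin $j$ to spin $j$ reads
$$0=\Big(\sum_{k,l}\varrho_l^{-1}L^{j+1}_{lk}(L^{j+1}_{lk})^*\Big)\otimes\overline{d^{\sigma_x}_{j+1}}\;d^{\mathcal N}_{j+1}\varphi_{j+1}.$$
The first factor is positive and nonzero, and the scalar $d^{\sigma_x}_{j+1}$ is nonzero. The operator $d^{\mathcal N}_{j+1}$ is a direct integral of nonzero scalars, so it is injective. Hence $\varphi_{j+1}=0$.

By induction $\Phi=0$. Since $A\xi_0$ is dense in $\sigma_y$, (15) gives $\Pi=0$.

**(iii) $H^J\ne0$.**

The part of the multiplicity space $H_J$ coming from spins $\le n$ of $\sigma_x$ has dimension $(2J+1)n+O(1)$. The map $d_J^H$ sends it into the part of $H_{J-1}$ coming from spins $\le n+1$, which has dimension $(2J-1)n+O(1)$. So $d_J^H$ has a nonzero kernel.

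This map is injective on the contributions of the $H^{J'}$ with $J'<J$, and the $H^{J'}$ with $J'>J$ do not contain spin $J$. Therefore $H^J\neq0$.

By (i)–(iii), $H^J\cong\int_{\mathbb T}^\oplus\pi_{J\alpha,t}\,dt$ for every $J\ge1$. Together with the description of $H^0$, this proves Theorem B. ∎
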